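\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,enumerate}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\E{{\mathbb E}}
\renewcommand\P{{\mathbb P}}
\renewcommand\S{{\mathbb S}}
\newcommand\X{{\mathbb H^3}}
\newcommand\Xb{{\overline{\mathbb H}{}^3}}
\newcommand\Z{{\mathcal Z}}
\newcommand\Zb{{\mathcal Z}^{\rm bal}}
\newcommand\ind{{\mathbf 1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\geo}{\operatorname{geo}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[On infinite nodal lines in the hyperbolic Berry model]
{On infinite nodal lines in the $3$-dimensional hyperbolic Berry model}
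\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations indicate that a positive fraction of the nodal length of a complex
random wave in three dimensions is carried by infinite lines. We prove this in
hyperbolic space, for every value of the curvature and every isotropic power
spectrum with finite moments. Almost surely, infinitely many nodal lines escape
at linear speed towards two distinct points at infinity. The result is stable
under local approximation of the field. Hence it extends to the levels close to
zero, and it shows that the nodal lines of random waves on large closed
hyperbolic manifolds are homotopic to closed geodesics whose total length has
the order of the volume. The monochromatic, Bargmann-Fock, Black-Body and power
law models are all covered. The Euclidean problem remains open.
\end{abstract}

\noindent
{\bf AMS classification:} 60G60; 60G15, 60D05, 60K35.\\
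{\bf Keywords:} Random waves, nodal lines, vortex percolation, hyperbolic space,
mass transport.

\section{Introduction}
A complex wave in a three-dimensional space vanishes along curves, known as
nodal, dislocation or vortex lines. Berry and Dennis \cite{BD00} computed their
main local statistics for isotropic Gaussian waves. Dalmao, Estrade and Le\'on
\cite{DEL} obtained the mean, the order of the variance and limit theorems for
their length in a growing cube. The fluctuations of such local functionals have
been studied further in \cite{Da23,GPS,ST}. The model has a counterpart in
hyperbolic space, whose local functionals were analysed by Grotto and Peccati
\cite{GP}. It is the limit field in the version of Berry's conjecture that
Abert, Bergeron and Le Masson \cite{ABL} formulated for hyperbolic manifolds of
large volume.

The total length does not tell whether the lines close up. Vachaspati and
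Vilenkin \cite{VV} observed numerically in 1984, for a lattice model of cosmic
strings, that most of the length belongs to infinite lines. The same was found
for optical speckle and for Berry's model, see \cite{ODFP,TD}, and \cite{NC} for
the physical theory. Little has been proved. For the lattice analogue called
tricolor percolation, Sheffield and Yadin \cite{SY} showed that some value of
the parameter gives long paths at all scales, and they left open whether any
value gives an infinite path. Duminil-Copin, Rivera, Rodriguez and Vanneuville
\cite{DRRV} proved that a class of real Gaussian fields have unbounded nodal
hypersurfaces when $d\ge3$. Their proof relies on the monotonicity of excursion
sets, which has no analogue in codimension two.
\\

Here we prove the existence of infinite nodal lines for Berry's model in the
hyperbolic space $\X$. To our knowledge, this was not known for any homogeneous
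and isotropic complex Gaussian wave in dimension three. No small parameter is
involved. The spectrum may be monochromatic, and the curvature may be
arbitrarily small on the scale of the wavelength. We show in addition that a
positive fraction of the length lies on lines which escape at linear speed, and
that this property survives small perturbations of the field, Gaussian or not.
We do not settle the flat case, see Remark \ref{rem:flat}.

The proof gives a rigorous form to a picture that goes back to Onsager and
Feynman: as long as all vortices are closed loops, the phase is ordered. We span
the lines by geodesic cones. In negative curvature the area of a cone is at most
the length of its base, so that no information on the size of the loops is
needed. If no line escaped at linear speed, the cones would be cuts for a
single-valued determination of the phase. Using the Wiener chaos we then attach
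to the wave a mean phase, which does not depend on the base point and which
turns by $\pi$ when the wave changes sign. Ergodicity forbids this.

Several ingredients are borrowed. Mass transport in hyperbolic space is due to
Benjamini and Schramm \cite{BS}. That a two-ended invariant object selects one
or two points at infinity is a known principle, see Adams and Lyons \cite{AL}
for trees and \cite{BLS} for related arguments in hyperbolic space. Coning and
straightening of cycles are classical tools of Gromov and Thurston. Splitting a
cocycle into a coboundary and a harmonic part is standard in group cohomology,
and the absence of square integrable harmonic $1$-forms on $\X$ is in
\cite{Do}.
\\

Section \ref{sec:model} contains the definition of the model and the statements
of Theorems \ref{TheoInf} and \ref{TheoStab}. In Section \ref{sec:curves} we
study invariant random systems of curves and construct the cones. Section
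\ref{sec:H} deals with the chaotic decomposition and with its consequence for
fields with stationary increments. The theorems are proved in Section
\ref{sec:proofs}, which ends with examples.

\section{Model and main results}\label{sec:model}
Let $\X$ be the hyperbolic space of curvature $-1$, seen as the unit ball with
centre $o$, and let $\Xb=\X\cup\S^2$ be the closed ball. We write $d$ for the
hyperbolic distance, $B(x,R)$ for the open balls, $B=B(o,1)$, and $G$ for the
group of orientation preserving isometries. Berry's model on $\X$ is the
superposition of plane waves
\begin{equation}\label{e:psi}
\psi(x)=\int_{\R^+\times\S^2}\left(\frac{1-|x|^2}{|x-u|^2}\right)^{1+ik}
W_\Pi(dk,du),\qquad x\in\X .
\end{equation}
The {\it power spectrum} $\Pi$ is a probability measure on $\R^+$ with moments
of all orders, and $W_\Pi$ is a circular complex Gaussian random measure with
$\E|W_\Pi(A)|^2=2(\Pi\otimes\sigma)(A)$, where $\sigma$ is the uniform
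probability on $\S^2$. The integrand is an eigenfunction of $-\Delta$ with
eigenvalue $1+k^2$.

We have $\psi=\xi+i\eta$, where $\xi$ and $\eta$ are independent smooth centered
Gaussian fields with the same covariance $r(d(x,y))$, given by
\begin{equation}\label{e:r}
r(\rho)=\varphi(\rho)\int_{\R^+}\frac{\sin(k\rho)}{k\rho}\,\Pi(dk),
\qquad \varphi(\rho)=\frac{\rho}{\sinh\rho},
\end{equation}
see \cite{GP}. The integral in \eqref{e:r} is the covariance of the isotropic
Euclidean wave of \cite{BD00,DEL} with the same spectrum. Note that
$|r|\le\varphi$. The law of $\psi$ is invariant under $G$. Since $r$ tends to
zero it is mixing, and hence ergodic.

The variables $\psi(x)$ and $d\psi(x)$ are independent, and the derivatives of
$\xi$ and $\eta$ along an orthonormal frame are independent with variance
$\lambda=\frac13\int(1+k^2)\Pi(dk)$. Thus any given $z\in\C$ is almost surely a
regular value of $\psi$, see \cite[Ch.~6]{AW}. The nodal set $\Z=\psi^{-1}(0)$ is
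then a union of disjoint smooth {\it lines}, which we orient by
$\nabla\xi\wedge\nabla\eta$. We write $\Z(Q)=\Z\cap Q$ and denote the length by
$\ell$. Rice formula gives, as in \cite{DEL},
\begin{equation}\label{e:rice}
\E\,\ell(\psi^{-1}(z)\cap Q)=\frac{\lambda}{\pi}\,e^{-|z|^2/2}\vol(Q).
\end{equation}

A line $\gamma$, parametrized by arc length, is called {\it ballistic} if its
{\it speed}
\[
\lim_{|s|\to\infty}\frac{d(\gamma(0),\gamma(s))}{|s|}
\]
exists and is positive. Such a line is in particular unbounded. We denote by
$\Zb$ the union of the ballistic lines. Our main result is the following.

\begin{theorem}\label{TheoInf}
Let $\psi$ be defined as in \eqref{e:psi}, with any power spectrum $\Pi$. Then,
\begin{enumerate}
\item[(i)] there exists $c_\Pi>0$ such that, for every Borel set $Q$,
\[
\E\,\ell(\Zb(Q))\ge c_\Pi\vol(Q);
\]
\item[(ii)] almost surely, there are infinitely many ballistic nodal lines, each
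of them joins two distinct points of $\S^2$, and their endpoints are dense in
$\S^2$.
\end{enumerate}
\end{theorem}

An infinite line can be approximated locally by long loops, so there is no
obvious reason for Theorem \ref{TheoInf} to persist under perturbation. Our
second result states that it does, with the same constant.

\begin{theorem}\label{TheoStab}
Let $\psi_n:\X\to\C$ be $C^1$ random fields with $G$-invariant laws, for which
$0$ is almost surely a regular value, and let $\Z_n=\psi_n^{-1}(0)$. Assume that
$\sup_n\E\,\ell(\Z_n(B))<\infty$ and that $\psi_n$ converges in distribution to
$\psi$ in $C^1_{loc}$. Then, for every bounded Borel set $Q$,
\[
\liminf_{n\to\infty}\E\,\ell(\Zb_n(Q))\ge c_\Pi\vol(Q).
\]
\end{theorem}

Let $M=\Gamma\backslash\X$, with $\Gamma\subset G$, be a closed hyperbolic
manifold, and let $f:M\to\C$ be a function, possibly random. The {\it random
lift} of $f$ is the field $x\mapsto f(\Gamma gx)$, where $\Gamma g$ is uniform in
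$\Gamma\backslash G$ and independent of $f$. Convergence of the random lifts is
the way in which Berry's conjecture is expressed in \cite{ABL}. For a closed
curve $\gamma$ in $M$, let $L(\gamma)\le\ell(\gamma)$ be the length of the closed
geodesic freely homotopic to $\gamma$, with $L(\gamma)=0$ if $\gamma$ is
contractible.

\begin{corollary}\label{cor}
Let $\psi$ be as in Theorem \ref{TheoInf}.
\begin{enumerate}
\item[(i)] There exists $z_0>0$ such that, for each $z\in\C$ with $|z|<z_0$, the
level set $\psi^{-1}(z)$ almost surely contains infinitely many ballistic lines.
\item[(ii)] Let $f_n$ be $C^1$ functions, random or not, on closed hyperbolic
manifolds $M_n$, for which $0$ is almost surely a regular value. Assume that
$\E\,\ell(f_n^{-1}(0))=O(\vol(M_n))$ and that the random lifts converge in
distribution to $\psi$ in $C^1_{loc}$. Then, summing over the nodal lines of
$f_n$,
\[
\liminf_{n\to\infty}\frac{1}{\vol(M_n)}\,\E\sum_\gamma L(\gamma)\ge c_\Pi .
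\]
In particular, non-contractible lines carry a positive fraction of the expected
nodal length.
\end{enumerate}
\end{corollary}

The proofs are given in Section \ref{sec:proofs}.

\begin{remark}\label{rem:flat}
A change of scale transfers these results to any constant negative curvature.
For instance, Theorem \ref{TheoInf} holds for every $\kappa>0$ for the wave with
covariance $\sin(\rho)/(\kappa\sinh(\rho/\kappa))$ in the space of curvature
$-\kappa^{-2}$. As $\kappa\to\infty$, this wave converges locally to Berry's
monochromatic wave in $\R^3$. However, our lower bound on the fraction of the
length carried by infinite lines is not shown to be uniform in $\kappa$, so we
cannot pass to the limit. Negative curvature is used in an essential way, in
particular in \eqref{e:jacobi} and in Lemma \ref{l:chaos}.
\end{remark}

\section{Invariant systems of curves}\label{sec:curves}
Gaussian fields play no role in this section. A {\it system of curves} is an
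oriented one-dimensional $C^1$ submanifold $\Z$ without boundary, which is
closed as a subset of $\X$. Each of its lines is either a loop or a properly
embedded copy of $\R$. For $y\in\Z$, we denote by $u_y$ the unit tangent vector
at $y$ and by $y_s$ the point reached from $y$ after arc length $s\in\R$.

We consider a random system $\Z$, defined on a standard probability space
$(\Omega,\P)$ on which $G$ acts preserving $\P$, and such that $\Z$ depends
equivariantly on $\omega\in\Omega$. We assume that
$\E\,\ell(\Z(Q))=\dens(\Z)\vol(Q)$ with $\dens(\Z)<\infty$, and we discard the
trivial case $\dens(\Z)=0$.

The mass transport principle \cite[Th.~5.2 and the remarks after it]{BS} states
that a measure $m$ on $\X\times\X$, invariant under the diagonal action of $G$
and with $m(B\times\X)<\infty$, satisfies $m(Q\times\X)=m(\X\times Q)$ for all
Borel sets $Q$. Hence, if each $y\in\Z$ is given in an equivariant way a measure
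$m_y$ on $\X$ of mass at most one, then
\begin{equation}\label{e:mtp}
\E\int_{\Z}m_y(Q)\,d\ell(y)=\E\int_{\Z(Q)}m_y(\X)\,d\ell(y)\le\dens(\Z)\vol(Q).
\end{equation}

Let $\P^0$ be the probability on the pairs $(\omega,y)$, $y\in\Z(B)$, which is
proportional to $\P(d\omega)\,d\ell(y)$. If $A$ is a $G$-invariant set of pairs,
\eqref{e:mtp} with $m_y=\ind_A(\omega,y_s)\delta_{y_s}$ gives
$\P^0((\omega,y_s)\in A)=\P^0(A)$. Thus $G$-invariant quantities, observed along
the line through $y$, are stationary in $s$ under $\P^0$. Moreover, if
$\P^0(A)=1$, then almost surely $(\omega,y)\in A$ for $\ell$-almost every
$y\in\Z$.

We shall use the following fact. Let $b(s)$, $s\in\R$, be a $1$-Lipschitz real
process with stationary increments and $b(0)=0$. By Birkhoff's theorem, $b(s)/s$
has almost surely the same limit $\tau$ at $+\infty$ and at $-\infty$. By
Atkinson's theorem \cite{At}, applied to the ergodic components,
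\begin{equation}\label{e:atk}
\liminf_{s\to+\infty}|b(s)|=\liminf_{s\to-\infty}|b(s)|=0
\quad\mbox{almost surely on }\{\tau=0\}.
\end{equation}

A {\it marking} of $\Z$ is a measurable and equivariant choice, for each line
$\gamma$, of a probability measure $\mu_\gamma$ on $\Xb$. We write
$\mu_y=\mu_\gamma$ for $y\in\gamma$. Since $\mu_y$ is constant along the lines,
stationarity under $\P^0$ still holds when we append to $(\omega,y)$ one or two
independent points with law $\mu_y$.

\begin{lemma}\label{l:mark}
There exists a marking which is a function of $\Z$ alone.
\end{lemma}

\begin{proof}
Set $\mu^m_y=\frac1m\int_0^m\delta_{y_s}ds$ and let $(f_j)_{j\ge1}$ be dense in
the unit ball of $C(\Xb)$. The functions $(\omega,y,j)\mapsto\mu^m_y(f_j)$ are
bounded in $L^2(\P^0\otimes\sum_j2^{-j}\delta_j)$. By weak compactness and
Mazur's lemma, there are finite convex combinations $\nu^n$ of the $\mu^m$,
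$m\ge n$, with deterministic coefficients, for which these functions converge in
$L^2$ and, after extraction, almost everywhere. Thus $\nu^n_y$ converges weakly
$\P^0$-almost surely. This event is $G$-invariant, so almost surely every line
contains a point of convergence. Since $\|\nu^n_y-\nu^n_{y_s}\|\le2|s|/n$ in
total variation, convergence holds at all points of the line with a common
limit, which we take as $\mu_\gamma$.
\end{proof}

We now define the cones. Oriented curves and surfaces are regarded as currents,
that is, as linear functionals on smooth compactly supported $1$-forms $\beta$
and $2$-forms $\alpha$ respectively. We write $\partial S(\beta)=S(d\beta)$, and
$\|S\|$ for the mass (total variation) measure of $S$.

For $y\in\X$ and $a\in\Xb$, let $[y,a]$ be the oriented geodesic from $y$ to $a$,
and let $q_t=q_t(y,a)$, $0\le t<D=d(y,a)$, be its parametrization by arc length.
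For a unit vector $u$ at $y$, let $V_t$ be the parallel transport to $q_t$ of the
component of $u$ normal to the geodesic, multiplied by
\begin{equation}\label{e:jacobi}
\frac{\sinh(D-t)}{\sinh D}\le e^{-t}.
\end{equation}
When $D=\infty$ this factor is $e^{-t}$. Thus $V$ is the normal part of the
Jacobi field obtained by moving $y$ in the direction $u$ while $a$ stays fixed.
The function
\[
\Phi_\alpha(y,u,a)=\int_0^D\alpha(V_t,\dot q_t)\,dt
\]
is continuous on $T^1\X\times\Xb$, where $T^1\X$ is the unit tangent bundle. Its
integral along an arc is the integral of $\alpha$ over the cone with apex $a$
based on that arc. By Stokes' formula,
\begin{equation}\label{e:stokes}
\int_{s}^{s'}\Phi_{d\beta}(\gamma(t),\dot\gamma(t),a)\,dt
=\int_{\gamma([s,s'])}\beta+\int_{[\gamma(s'),a]}\beta-\int_{[\gamma(s),a]}\beta .
\end{equation}
Given a marking $\mu$, we set
\[
S(\alpha)=\int_{\Z}\int_{\Xb}\Phi_\alpha(y,u_y,a)\,\mu_y(da)\,d\ell(y).
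\]
Let $N_t(Q)=\int_{\Z}\mu_y\{a:t<d(y,a),\,q_t(y,a)\in Q\}\,d\ell(y)$. From
\eqref{e:jacobi} and \eqref{e:mtp} we get
\begin{equation}\label{e:mass}
\|S\|(Q)\le\int_0^\infty e^{-t}N_t(Q)\,dt,\qquad
\E\,N_t(Q)\le\dens(\Z)\vol(Q),
\end{equation}
and the same bounds show that the integral defining $S$ is almost surely
absolutely convergent for all $\alpha$. The next proposition identifies the
boundary of $S$, which turns out not to depend on the marking.

\begin{proposition}\label{p:cone}
Let $\mu$ be any marking. Almost surely,
\begin{enumerate}
\item[(i)] every line has a speed, and every ballistic line $\gamma$ has two
distinct limits $\gamma^\pm\in\S^2$ as $s\to\pm\infty$;
\item[(ii)] the sum of geodesics
$J=\sum_{\gamma\ {\rm ballistic}}[\gamma^-,\gamma^+]$ is locally finite, and
\[
\partial S=\Z-J;
\]
\item[(iii)] $\mu_\gamma$ is a Dirac mass for every unbounded line of speed zero.
\end{enumerate}
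Moreover, $\E\|J\|(Q)=\geo(\Z)\vol(Q)$ for a constant $\geo(\Z)\le\dens(\Zb)$.
\end{proposition}

\begin{proof}
$(i)$ If an unbounded line had $\mu_\gamma(Q)>0$ for some ball $Q$, then
$\int_\Z\mu_y(Q)\,d\ell(y)$ would be infinite. This is excluded by
\eqref{e:mtp}, so $\mu_\gamma$ is carried by $\S^2$ for all unbounded lines.

Choose $(\omega,y)$ according to $\P^0$ and $a$ according to $\mu_y$, and suppose
that the line $\gamma(s)=y_s$ is unbounded. We use the upper half-space model
with $a=\infty$, and call $h(s)$ the height of $\gamma(s)$. The process
$b(s)=\log(h(s)/h(0))$ does not depend on the choice of these coordinates. It is
$1$-Lipschitz with stationary increments, so that $h(s)=e^{\tau s+o(|s|)}$ for
some random $\tau$. The Euclidean norm of $\dot\gamma(s)$ is $h(s)$, whence
$|\gamma(s)-\gamma(0)|\le e^{\max(\tau s,0)+o(|s|)}$. Consequently,
\[
\cosh b(s)\le\cosh d(\gamma(0),\gamma(s))
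=1+\frac{|\gamma(s)-\gamma(0)|^2}{2h(0)h(s)}\le e^{|\tau s|+o(|s|)},
\]
and $\gamma$ has speed $|\tau|$. If $\tau>0$, then $\gamma(s)\to a$ as
$s\to+\infty$. The negative half of $\gamma$ has finite Euclidean length, so it
converges to a point of the boundary plane. The case $\tau<0$ is symmetric. This
proves $(i)$, since loops have speed zero.
\\~\\
$(ii)$ For a ballistic line, the orthogonal projection $\pr$ on
$[\gamma^-,\gamma^+]$ is $1$-Lipschitz and maps $\gamma$ onto that geodesic.
Hence
\[
\sum_{\gamma\ {\rm ballistic}}\ell([\gamma^-,\gamma^+]\cap Q)
\le\ell(\{y\in\Zb:\pr(y)\in Q\}).
\]
By \eqref{e:mtp}, the right-hand side has mean $\dens(\Zb)\vol(Q)$. This gives
the local finiteness of $J$ and the last assertion of the proposition.

For a loop, \eqref{e:stokes} over one period shows that the boundary of the cone
is $\gamma$. For an unbounded line we go back to the setting of $(i)$, where
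$[\gamma(s),a]$ is the vertical ray above $\gamma(s)$. If $\tau>0$, this ray
leaves every compact set as $s\to+\infty$, and it converges to
$[\gamma^-,\gamma^+]$ as $s\to-\infty$. By \eqref{e:stokes}, the boundary of the
cone over the whole line is $\gamma-[\gamma^-,\gamma^+]$. The same boundary is
obtained when $\tau<0$. If $\tau=0$, \eqref{e:atk} provides sequences tending to
$+\infty$ and to $-\infty$ along which $h(s)\to h(0)$. As $\gamma$ is properly
embedded, $\gamma(s)$ goes horizontally to infinity along these sequences. The
rays then leave every compact set, and the boundary of the cone is $\gamma$.

Almost surely, all this holds for every line and $\mu_\gamma$-almost every $a$.
Integrating in $a$ and summing over the lines, we get $\partial S=\Z-J$.
\\~\\
$(iii)$ Choose $(\omega,y)$ according to $\P^0$, and then two independent points
$a,a'$ with law $\mu_y$. Consider the event that the line through $y$ is
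unbounded with speed zero and that $a\ne a'$. On this event let $\pr$ be the
projection on $[a,a']$. The signed distance from $\pr(y)$ to $\pr(y_s)$ is
$1$-Lipschitz, has stationary increments and is $o(|s|)$. By \eqref{e:atk}, the
set of those $s$ for which $\pr(y_s)\in B(\pr(y),1)$ has infinite measure. On the
other hand, we may apply \eqref{e:mtp} with $m_y$ the law of $\pr(y)$ given
$(\omega,y)$, restricted to our event. It shows that almost surely, for every
unbounded line of speed zero and $\mu_\gamma\otimes\mu_\gamma$-almost every pair
$a\ne a'$, only a finite length of the line is projected into any ball. So the
event is negligible.
\end{proof}

Let us modify the marking of Lemma \ref{l:mark}. To a loop we assign the Dirac
mass at the centre of the smallest closed ball containing it, and to a ballistic
line the Dirac mass at $\gamma^+$. By item $(iii)$, we obtain a marking by Dirac
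masses which is a function of $\Z$ alone. We call it the {\it integral marking}.
The corresponding $S$ is a sum of cones with multiplicity one and locally
summable areas, so it is a locally rectifiable current with integer
multiplicities.

\section{Chaotic decomposition and stationary increments}\label{sec:H}
We come back to the field $\psi$. The group $G$ acts isometrically on the spaces
$L^p$ of functionals of $\psi$, by $T_gF(\psi)=F(\psi\circ g)$. We say that $F$ is
{\it even} if $F(-\psi)=F(\psi)$. The centered even elements of $L^2$ form the sum
of the Wiener chaoses of orders $2q$, $q\ge1$. A dense subspace of it is the
linear span ${\mathcal P}$ of the Wick products of $2q$ values of $\xi$ and
$\eta$, $q\ge1$. The covariance of two such products is zero or a sum of products
of $2q\ge2$ values of $r$. Since $|r|\le\varphi$, it follows that
\begin{equation}\label{e:decay}
|\E(Y\,T_gY)|\le C_Y\,\varphi(d(o,go))^2,\qquad Y\in{\mathcal P},\ g\in G.
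\end{equation}

The group $G$ is unimodular, and we normalize its Haar measure so that its image
by $g\mapsto go$ is the volume. The heat kernel of $\X$ is
\begin{equation}\label{e:heat}
p_t(x,y)=(4\pi t)^{-3/2}\,\varphi(\rho)\,e^{-t-\rho^2/4t},\qquad\rho=d(x,y).
\end{equation}
The operators $P_t=\int_Gp_t(o,go)\,T_g\,dg$ are contractions of every $L^p$. They
are self-adjoint on $L^2$ and satisfy $P_tP_s=P_{t+s}$.

\begin{lemma}\label{l:chaos}
Let $1<p\le2$ and let $F\in L^p$ be centered and even. Then,
\begin{enumerate}
\item[(i)] $\|P_tF\|_p\le2e^{-2(1-1/p)t}\|F\|_p$;
\item[(ii)] for $Y\in{\mathcal P}$, we have
$\int_G|\E(Y\,T_gF)|^2dg\le C_{Y,p}\|F\|_p^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Formula \eqref{e:heat} gives $\int p_t(o,x)\varphi(d(o,x))\,dx=e^{-t}$. For
$Y\in{\mathcal P}$, \eqref{e:decay} and $\varphi\le1$ then yield
$\|P_t^nY\|_2^2=\E(Y\,P_{2nt}Y)\le C_Ye^{-2nt}$. By the spectral theorem,
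$\|P_tY\|_2\le\|P_t^nY\|_2^{1/n}\|Y\|_2^{1-1/n}$. Letting $n\to\infty$, we get
$\|P_tY\|_2\le e^{-t}\|Y\|_2$. Thus, on even functionals, $P_t-\E$ has norm at most
$e^{-t}$ in $L^2$ and at most $2$ in $L^1$. We conclude by the Riesz-Thorin
theorem on the $\sigma$-field of even events.
\\~\\
$(ii)$ The variable $Y$ lies in a finite sum of chaoses. The projection on this
sum commutes with $T_g$ and, by hypercontractivity, it is bounded from $L^p$ to
$L^2$, see \cite[Ch.~5]{Ja}. So we may assume $p=2$. Since
$\E(Y\,T_gF)=\E(F\,T_{g^{-1}}Y)$, by duality it suffices to bound
$\|\int_Gf(g)T_gY\,dg\|_2^2$ by $C\int_Gf^2$, for $f$ continuous with compact
support. By \eqref{e:decay}, this squared norm is at most
\[
C_Y\int_G\int_G|f(g)|\,|f(g')|\,\varphi(d(go,g'o))^2\,dg\,dg'.
\]
The positive function $w=\varphi(d(o,\cdot))$ satisfies $\Delta w=-w$, so its mean
over the sphere of radius $\rho$ about $x$ is $\varphi(\rho)w(x)$. Hence
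\[
\int_{\X}\varphi(d(x,y))^2\,w(y)\,dy
=4\pi\,w(x)\int_0^\infty\frac{\rho^3}{\sinh\rho}\,d\rho,
\]
and Schur's test gives the bound.
\end{proof}

The next proposition says that an even field with stationary increments is the
sum of a stationary even field and a random constant.

\begin{proposition}\label{p:cocycle}
Let $\Theta$ be a smooth real random function on $\X$, defined up to an additive
constant. Assume that its increments $c(x,y)=\Theta(y)-\Theta(x)$ are even
functionals of $\psi$ with $c(gx,gy)=T_gc(x,y)$, and that
$\sup_B(|\nabla\Theta|+|\Delta\Theta|)\in L^p$ for some $p\in(1,2]$. Then there
exist even functionals $\Theta^*(x)\in L^p$ with
$\Theta^*(gx)=T_g\Theta^*(x)$ such that, for all $x,y$,
\[
c(x,y)=\Theta^*(y)-\Theta^*(x)\quad\mbox{almost surely.}
\]
\end{proposition}

\begin{proof}
Some element of $G$ exchanges $x$ and $y$, so $\E\,c(x,y)=0$. Hence
$f(x)=\Delta\Theta(x)$ is centered and even, and $f(go)=T_gf(o)$. For $x=go$ we set
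\[
\Theta^*(x)=-\int_0^\infty T_gP_tf(o)\,dt
=-\int_0^\infty\int_{\X}p_t(x,y)f(y)\,dy\,dt,
\]
which converges in $L^p$ by Lemma \ref{l:chaos} $(i)$. We must show that the
centered even variable $e(x,y)=c(x,y)-\Theta^*(y)+\Theta^*(x)$ vanishes.

Fix $Y\in{\mathcal P}$ and let $H(x)=\E(Y\,e(o,x))$ and $F(x)=\E(Yf(x))$. The
function $F$ is bounded, and $e^{t\Delta}F$ tends to zero uniformly and
exponentially fast. The continuous functions $\E(Y\,c(o,\cdot))$ and
$\E(Y\,\Theta^*(\cdot))=-\int_0^\infty e^{t\Delta}F\,dt$ both have Laplacian $F$ in
the sense of distributions. Thus $H$ is harmonic, and $H(o)=0$.

We have $H(gx)-H(go)=\E(Y\,T_ge(o,x))$, and $\|e(o,x)\|_p$ is bounded for $x\in B$.
The gradient estimate for harmonic functions and Lemma \ref{l:chaos} $(ii)$ give
\[
\int_{\X}|\nabla H|^2\le C\int_B\int_G|H(gx)-H(go)|^2\,dg\,dx<\infty .
\]
In polar coordinates $(\rho,u)$ about $o$, the volume element is
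$\sinh^2\!\rho\,d\rho\,du$ and $|\nabla H|^2\ge|\nabla_uH|^2/\sinh^2\!\rho$. Since
$H$ has mean zero on each sphere about $o$, Poincar\'e's inequality on $\S^2$
yields
\[
\int_{\X}|\nabla H|^2\ge2\int_0^\infty\Big(\int_{\S^2}H(\rho,u)^2\,du\Big)d\rho .
\]
The inner integral is non-decreasing in $\rho$, because $H^2$ is subharmonic.
Therefore it vanishes, and $H=0$.

So $e(o,x)$ is orthogonal to ${\mathcal P}$. Being centered and even, it is
orthogonal to all polynomials in the values of $\xi$ and $\eta$. These are dense
in the dual of $L^p$, whence $e(o,x)=0$.
\end{proof}

\section{Existence and stability of ballistic lines}\label{sec:proofs}
In this section $\Z$ is the nodal set of $\psi$, and we set $c_\Pi=\geo(\Z)$.

\subsection{Existence}~\\
{\em Proof of Theorem \ref{TheoInf}.}
$(i)$ By Proposition \ref{p:cone}, it is enough to prove that $\geo(\Z)>0$.
Suppose that $\geo(\Z)=0$. Then $J=0$ almost surely, and the current $S$ given by
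the integral marking satisfies $\partial S=\Z$. We reach a contradiction in three
steps.
\medskip

\noindent{\bf Step 1:} We construct a determination of the phase.

Let $v={\rm Im}(d\psi/\psi)$. Near a point of $\Z$, the functions $\xi$ and $\eta$
are part of a coordinate system, in which $v$ is the angular form. Hence $v$ is
locally integrable and $\int v\wedge d\beta=2\pi\int_\Z\beta$. The current
\[
A(\alpha)=\int_{\X}v\wedge\alpha-2\pi S(\alpha)
\]
has therefore locally finite mass and no boundary. As $\X$ is diffeomorphic to
$\R^3$, there is a real function $\theta$, locally of bounded variation and unique
up to an additive constant, such that $A(\alpha)=-\int\theta\,d\alpha$. The total
variation measure of $d\theta$ is $\|A\|$.

Let $B'$ be a ball disjoint from $\Z$ and let $\theta_0$ be a smooth argument of
$\psi$ in $B'$. For $\alpha$ supported in $B'$ we have
$2\pi S(\alpha)=\int(\theta-\theta_0)\,d\alpha$. In $\R^3$, and hence in $B'$, a
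locally rectifiable $2$-current with integer multiplicities and no boundary is
the boundary of an integer-valued function \cite[4.5.17]{Fe}. It follows that
$e^{i(\theta-\theta_0)}$ is almost everywhere constant in $B'$. Since
$\X\setminus\Z$ is connected, we can choose the additive constant so that
\begin{equation}\label{e:lift}
e^{i\theta}=\psi/|\psi|\quad\mbox{almost everywhere in }\X .
\end{equation}
This determines $\theta$ up to a constant in $2\pi{\mathbb Z}$.
\medskip

\noindent{\bf Step 2:} We show that $\|A\|(Q)\in L^{6/5}$ for $Q=B(o,2)$.

We have $|v|\le|d\psi|/|\psi|$, where the numerator and the denominator are
independent. So $\int_Q|v|\in L^p$ for all $p<2$.

For the cones we use a result of Gass and Stecconi \cite[Th.~1.5]{GS}: if a $C^2$
Gaussian field and its first derivatives form a non-degenerate vector at each
point, then the volume of its zero set in a compact set has a finite second
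moment. Thus $\ell(\Z(B))\in L^2$. Now $N_t(Q)\le\ell(\Z(B(o,t+2)))$, and
$B(o,t+2)$ is covered by $Ce^{2t}$ unit balls. Hence $\|N_t(Q)\|_2\le Ce^{2t}$,
while $\|N_t(Q)\|_1\le C$ by \eqref{e:mass}. H\"older's inequality gives
\[
\|N_t(Q)\|_{6/5}\le\|N_t(Q)\|_1^{2/3}\,\|N_t(Q)\|_2^{1/3}\le Ce^{2t/3}.
\]
This is integrable against $e^{-t}dt$, so \eqref{e:mass} yields
$\|S\|(Q)\in L^{6/5}$.
\medskip

\noindent{\bf Step 3:} We define the mean phase.

Let $\Theta(x)=\int\chi(x,y)\theta(y)\,dy$, where $\chi$ is a smooth kernel of
integral one which depends only on $d(x,y)$ and vanishes for $d(x,y)\ge1$. By
Poincar\'e's inequality for functions of bounded variation,
\[
\sup_B(|\nabla\Theta|+|\Delta\Theta|)\le C\|A\|(B(o,2))\in L^{6/5}.
\]
The increments of $\Theta$ are determined by $A$, which depends equivariantly on
$\psi$. Replacing $\psi$ by $-\psi$ changes neither $v$ nor the oriented system
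$\Z$, so it does not change $A$. Hence Proposition \ref{p:cocycle} applies. With
the normalization \eqref{e:lift}, the variables
\[
U(x)=\exp\big(i(\Theta(x)-\Theta^*(x))\big)
\]
are well defined functionals of $\psi$. For every $g\in G$ we have
$T_gU(o)=U(go)=U(o)$ almost surely. By ergodicity, $U(o)$ is almost surely equal
to a constant of modulus one. But when $\psi$ is replaced by $-\psi$, the functions
$\theta$ and $\Theta$ are shifted by $\pi$ modulo $2\pi$, whereas $\Theta^*$ is
unchanged. So $U(o)$ has the same law as $-U(o)$. This contradiction proves
$(i)$.
\\~\\
$(ii)$ The endpoints are given by Proposition \ref{p:cone}. By $(i)$ and
ergodicity, there is almost surely a ballistic line. The probability that some
geodesic $[\gamma^-,\gamma^+]$ meets $B(x,R)$ does not depend on $x$, and it tends
to one as $R\to\infty$. An open half-space contains balls of any radius, so it is
almost surely met by one of these geodesics. As its complement is convex, that
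geodesic has an endpoint in the spherical cap which bounds the half-space at
infinity. Applying this to a countable basis of caps, we find that the endpoints
are dense. In particular, there are infinitely many ballistic lines.
\hfill $\Box$

\subsection{Stability}~\\
{\em Proof of Theorem \ref{TheoStab}.}
We orient $\Z_n$ in the same way as $\Z$. By Proposition \ref{p:cone}, it suffices
to prove that
\begin{equation}\label{e:lsc}
\liminf_{n\to\infty}\geo(\Z_n)\ge\geo(\Z).
\end{equation}
We may assume that $\geo(\Z_n)$ converges, and we shall extract subsequences
freely. Let $\mu^n$ be a marking of $\Z_n$, with currents $S_n$ and $J_n$, and
consider the random Radon measure
\[
\Lambda_n=\int_{\Z_n}\delta_{(y,u_y)}\otimes\mu^n_y\,d\ell(y)
\quad\mbox{on }T^1\X\times\Xb .
\]
The densities $\dens(\Z_n)$ are bounded, so the $\Lambda_n$ are tight for the vague
topology. By extraction and Skorokhod's representation, we may assume that
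$(\psi_n,\Lambda_n)$ converges almost surely to a pair $(\psi,\Lambda)$. The law of
this pair is $G$-invariant.

We claim that $\Lambda$ comes from a marking of $\Z$. Since $0$ is a regular value
of $\psi$, the implicit function theorem shows that $\Z_n$ converges locally to
$\Z$ in the $C^1$ sense, with orientations. As $\Xb$ is compact, it follows that
$\Lambda=\int_\Z\delta_{(y,u_y)}\otimes\mu_y\,d\ell(y)$ for some probability
measures $\mu_y$. For $f\in C^1_c(\X)$ and $k\in C(\Xb)$, we have
\[
\int df(u)\,k(a)\,\Lambda_n(dy,du,da)=\sum_\gamma\mu^n_\gamma(k)\int_\gamma df=0,
\]
and so the same integral vanishes for $\Lambda$. Taking $f$ supported near a small
arc of $\Z$, we see that $\mu_y(k)$ is almost everywhere constant along each line.
This proves the claim, the probability space being that of the pairs
$(\psi,\Lambda)$. Let $S$ be the associated current.

We have $S_n(\alpha)=\int\Phi_\alpha\,d\Lambda_n$ and
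$S(\alpha)=\int\Phi_\alpha\,d\Lambda$. Multiply $\Phi_\alpha$ by a continuous
compactly supported function of $y$, with values in $[0,1]$ and equal to one on
$B(o,R)$. The truncated integrals converge almost surely, because $\Phi_\alpha$ is
continuous. A point $y\notin B(o,R)$ contributes only through the values
$t\ge R-C_\alpha$. By \eqref{e:mass}, the truncation errors are thus $O(e^{-R})$
in $L^1$, uniformly in $n$. Hence $S_n(\alpha)\to S(\alpha)$ in probability.

Proposition \ref{p:cone} holds for every marking. Therefore, in probability,
\[
J_n(\beta)=\int_{\Z_n}\beta-S_n(d\beta)\longrightarrow
\int_\Z\beta-S(d\beta)=J(\beta).
\]
After extraction, the convergence holds almost surely for a countable dense family
of forms $\beta$ supported in $B$. It follows that
$\|J\|(B)\le\liminf_n\|J_n\|(B)$, and Fatou's lemma gives \eqref{e:lsc}.
\hfill $\Box$
\\~\\
{\em Proof of Corollary \ref{cor}.}
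$(i)$ By \eqref{e:rice}, Theorem \ref{TheoStab} applies to $\psi_n=\psi-z_n$ for any
sequence $z_n\to0$. So the ballistic lines of $\psi^{-1}(z)$ have positive density
for all small $z$. We conclude as in the proof of Theorem \ref{TheoInf} $(ii)$.
\\
$(ii)$ Write $M_n=\Gamma_n\backslash\X$. The random lifts satisfy the assumptions of
Theorem \ref{TheoStab}. A contractible nodal line of $f_n$ lifts to loops. A lift
of a non-contractible line $\gamma$ is stabilized by a cyclic group
$\langle h\rangle\subset\Gamma_n$, where $h$ has translation length $L(\gamma)>0$.
This lift is ballistic and has the same endpoints as the axis of $h$. The lifts of
$\gamma$ are indexed by $\Gamma_n/\langle h\rangle$, so their axes have total length
$L(\gamma)$ in a fundamental domain. Hence
$\geo(\Z_n)\vol(M_n)\le\E\sum_\gamma L(\gamma)$, and \eqref{e:lsc} completes the
proof.
\hfill $\Box$

\subsection{Examples}
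By \eqref{e:r}, each isotropic example of \cite{DEL} has a hyperbolic version,
whose covariance is the Euclidean one multiplied by $\varphi$.
\\~\\
{\bf Berry's monochromatic model.} For $\Pi=\delta_\kappa$ with $\kappa>0$, we have
$r(\rho)=\sin(\kappa\rho)/(\kappa\sinh\rho)$ and $\Delta\psi=-(1+\kappa^2)\psi$. In
this case loops and infinite lines coexist, as they do in the Euclidean
simulations. Indeed, let $x_+\ne x_-$ be close to $o$ and symmetric about it. The
function
\[
r(d(\cdot,o))+i\big(r(d(\cdot,x_+))-r(d(\cdot,x_-))\big)
\]
belongs to the support of the law of $\psi$. It vanishes on the circle where the
sphere of radius $\pi/\kappa$ about $o$ meets the plane bisecting $[x_-,x_+]$. Its
differential has rank two there, because $r'(\pi/\kappa)\ne0$. Such a loop persists
under small $C^1$ perturbations, so loops occur with positive probability. Together
with Theorem \ref{TheoInf}, this shows that the fraction of the expected nodal
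length carried by infinite lines is strictly between $0$ and $1$.
\\~\\
{\bf Bargmann-Fock model.} Fix $t>0$ and take $\Pi(dk)$ proportional to
$k^2e^{-tk^2}dk$. Then $r(\rho)=\varphi(\rho)e^{-\rho^2/4t}$, which is
$p_t/p_t(o,o)$. Let $M_n=\Gamma_n\backslash\X$ be closed manifolds whose injectivity
radii tend to infinity. Let $(\phi_j)$ be a real orthonormal basis of $L^2(M_n)$ with
$-\Delta\phi_j=\lambda_j\phi_j$, and set
\[
f_n=p_t(o,o)^{-1/2}\sum_je^{-t\lambda_j/2}(\zeta_j+i\zeta_j')\,\phi_j,
\]
with independent standard normal coefficients. On $\X$, the real and imaginary parts
of $f_n$ have covariance $\sum_{h\in\Gamma_n}p_t(x,hy)/p_t(o,o)$. By
\eqref{e:heat}, the sum over $h\ne1$ tends to zero with all its derivatives,
uniformly when $d(x,y)$ is bounded. Thus the random lifts converge to $\psi$, and
Rice formula shows that their nodal densities converge. By Corollary \ref{cor}, the
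expected length of the non-contractible nodal lines of $f_n$ is at least
$(c_\Pi-o(1))\vol(M_n)$.
\\~\\
{\bf Gamma type, Black-Body and power law models.} Their spectra have densities
proportional to $k^pe^{-\beta k}$ ($p\ge1$, $\beta>0$), to $k^3/(e^k-1)$ and to
$k^{-\beta}\ind_{(0,1)}(k)$ ($0<\beta<1$) respectively. All their moments are finite,
so Theorems \ref{TheoInf} and \ref{TheoStab} apply to each of them.

\begin{thebibliography}{99}
\bibitem{ABL} M. Abert, N. Bergeron and E. Le Masson. Eigenfunctions and random
waves in the Benjamini-Schramm limit. arXiv:1810.05601.
\bibitem{AL} S. Adams and R. Lyons. Amenability, Kazhdan's property and percolation
for trees, groups and equivalence relations. {\em Israel J. Math.} 75 (1991).
\bibitem{At} G. Atkinson. Recurrence of co-cycles and random walks.
{\em J. London Math. Soc.} (2) 13 (1976).
\bibitem{AW} J.-M. Aza\"is and M. Wschebor. {\em Level sets and extrema of random
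processes and fields.} Wiley, 2009.
\bibitem{BLS} I. Benjamini, R. Lyons and O. Schramm. Unimodular random trees.
{\em Ergodic Theory Dynam. Systems} 35 (2015).
\bibitem{BS} I. Benjamini and O. Schramm. Percolation in the hyperbolic plane.
{\em J. Amer. Math. Soc.} 14 (2001).
\bibitem{BD00} M. V. Berry and M. R. Dennis. Phase singularities in isotropic random
waves. {\em Proc. R. Soc. Lond. A} 456 (2000).
\bibitem{Da23} F. Dalmao. A note on 3d-monochromatic random waves and cancellation.
{\em ALEA} 20 (2023).
\bibitem{DEL} F. Dalmao, A. Estrade and J. R. Le\'on. On 3-dimensional Berry's model.
{\em ALEA} 18 (2021). arXiv:1912.09774.
\bibitem{Do} J. Dodziuk. $L^2$ harmonic forms on rotationally symmetric Riemannian
manifolds. {\em Proc. Amer. Math. Soc.} 77 (1979).
\bibitem{DRRV} H. Duminil-Copin, A. Rivera, P.-F. Rodriguez and H. Vanneuville.
Existence of an unbounded nodal hypersurface for smooth Gaussian fields in dimension
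$d\ge3$. {\em Ann. Probab.} 51 (2023).
\bibitem{Fe} H. Federer. {\em Geometric measure theory.} Springer, 1969.
\bibitem{GPS} L. Gass, G. Peccati and M. Stecconi. Scars in random waves and the
FGF 1/2 universality class. arXiv:2606.07842.
\bibitem{GS} L. Gass and M. Stecconi. The number of critical points of a Gaussian
field: finiteness of moments. {\em Probab. Theory Related Fields} 190 (2024).
arXiv:2305.17586.
\bibitem{GP} F. Grotto and G. Peccati. Nonlinear functionals of hyperbolic random
waves: the Wiener chaos approach. arXiv:2301.08315.
\bibitem{Ja} S. Janson. {\em Gaussian Hilbert spaces.} Cambridge University Press,
1997.
\bibitem{NC} A. Nahum and J. T. Chalker. Universal statistics of vortex lines.
{\em Phys. Rev. E} 85 (2012).
\bibitem{ODFP} K. O'Holleran, M. R. Dennis, F. Flossmann and M. J. Padgett.
Fractality of light's darkness. {\em Phys. Rev. Lett.} 100 (2008).
\bibitem{SY} S. Sheffield and A. Yadin. Tricolor percolation and random paths in 3D.
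{\em Electron. J. Probab.} 19 (2014).
\bibitem{ST} M. Stecconi and A. P. Todino. Statistics on Yau's conjecture: variance
asymptotics. arXiv:2607.09946.
\bibitem{TD} A. J. Taylor and M. R. Dennis. Geometry and scaling of tangled vortex
lines in three-dimensional random wave fields. {\em J. Phys. A} 47 (2014).
\bibitem{VV} T. Vachaspati and A. Vilenkin. Formation and evolution of cosmic strings.
{\em Phys. Rev. D} 30 (1984).
\end{thebibliography}

\end{document}
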